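# Worst-Case Tone Reservation: The Optimal Tradeoff Between Peak Power and Spectral Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract**—Tone reservation reduces the peak-to-average power ratio (PAPR) of a multicarrier signal by spending some subcarriers on peak cancellation. It is known that a fixed PAPR cannot be guaranteed for all finite-energy data unless the fraction of data subcarriers vanishes. That result does not cover finite constellations, for which the achievable guarantee has remained unknown. This paper determines it for all system sizes, up to constant factors. If $m$ out of $N$ subcarriers are reserved, the smallest PAPR that can be guaranteed for *every* data vector is of order $\min\{N,(N/m)\ln(eN/m)\}$. Random placement attains this order in continuous time, and no placement does better. Hence, an arbitrarily small fixed fraction of reserved subcarriers gives a guarantee that is independent of $N$. We also identify an exact *PAPR floor* of $4/\pi$ (1.05 dB). Every target above the floor can be met at a positive spectral efficiency, whereas a target below it permits only a bounded number of data subcarriers. Finally, we show that block placements, comb placements, and linear compensation cannot provide such guarantees.

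## I. Introduction

Orthogonal frequency-division multiplexing (OFDM) produces signals whose peak power can exceed the average power by a factor equal to the number of subcarriers. Peaks that leave the linear range of the power amplifier cause in-band distortion and out-of-band radiation. Tone reservation [1] is one of the oldest remedies. A fixed set of subcarriers (tones) carries no data, and the transmitter modulates them so as to cancel the peaks. The data symbols are unchanged and the receiver needs no side information. The basic question is how many tones must be given up to meet a prescribed peak level; see the survey [2].

When clipping is forbidden, the level must be met for every data vector. The main result in this setting is negative. Using Szemerédi's theorem, Boche and Farrell [3], [4] proved that the fraction of data tones must tend to zero if a fixed PAPR is required for all data of finite energy. They also showed that this requirement amounts to an equivalence of the $L^1$ and $L^2$ norms on the span of the data tones. Through this equivalence, Bourgain's theorem on $\Lambda(p)$ sets [5] gives a bounded PAPR with $N^{1-\epsilon}$ data tones out of $N$. The selection theorems in [6], [7] allow a constant fraction of data tones, at a PAPR of order $\ln N\ln\ln N$.

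Kashin representations [8] have been applied to tone reservation in [9], [10], and a convex-geometric analysis is found in [11]. Uniform guarantees of this kind rely on uncertainty principles that lose powers of $\ln N$ for Fourier matrices. A constant PAPR is possible with dense precoders [8], [9] or with a suitable choice of codewords [12], but both alter the data tones.

The impossibility proof in [3], [4] rests on test signals that put all their energy on a short arithmetic progression of tones. Vectors of QAM or PSK symbols are never so concentrated. It has therefore remained open whether tone reservation can guarantee a bounded PAPR at a positive spectral efficiency for these constellations, and at what cost. We answer both questions, with the following contributions:

- We prove that one random choice of $m\le N/2$ reserved tones gives a PAPR of $O((N/m)\ln(eN/m))$ for all data vectors simultaneously. At a fixed efficiency, this removes all dependence on $N$ from the earlier guarantees.
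- We prove a matching converse for every placement and every compensation algorithm. It holds already for BPSK.
- We show that the optimal guarantee tends to exactly $4/\pi$ when the number of data tones grows and their fraction tends to zero. This is a sharp threshold for transmission at a positive efficiency.
- We derive design guidelines for the placement of the reserved tones and for the compensation rule.

The resulting law has the form of the Kashin–Garnaev–Gluskin width estimate [13], [14]. That estimate allows arbitrary subspaces, while here the subspace must be spanned by tones.

Section II defines the problem and its dual. Sections III and IV contain the achievability and converse results. Section V derives the PAPR floor and the design guidelines, and Section VI concludes. The longer proofs are collected in two appendices.

### A. Notation

We write $[N]=\{0,\dots,N-1\}$ and $e_k(t)=e^{2\pi ikt}$. Vector norms are denoted $\|b\|_p$, while $\|f\|_{L^p}$ refers to Lebesgue measure on $[0,1]$ unless another probability space is specified. The restriction of $b$ to an index set $J$ is $b_J$, and $b_s^*$ is the $s$th largest modulus among the entries of $b$. The variable $G$ is a circularly symmetric complex Gaussian with unit variance, and
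$$\gamma\triangleq\mathbb E\{|G|\}=\sqrt\pi/2 .$$

## II. Signal and System Model

### A. System Model: OFDM with Reserved Tones

The tones $[N]$ are split into a reserved set $R$ of size $m$ and a data set $D$ of size $n=N-m$, where $1\le m\le N-1$. The split does not depend on the data. Throughout,
$$\eta\triangleq m/N,\qquad \zeta\triangleq\ln(e/\eta)\ge1 .$$

The symbols belong to a fixed finite constellation $\mathcal Q\subset\mathbb C\setminus\{0\}$ that contains an antipodal pair $\pm q$. This covers BPSK, PSK of even order, and square QAM. Let $\kappa$ be the ratio of the largest to the smallest modulus in $\mathcal Q$. Every $a\in\mathcal Q^D$ satisfies
$$\sqrt n\,\|a\|_\infty\le\kappa\|a\|_2. \tag{1}$$

Given the data $a$, the transmitter selects $c\in\mathbb C^R$ and sends
$$x(t)=\sum_{k\in D}a_ke_k(t)+\sum_{k\in R}c_ke_k(t).$$
The smallest possible peak amplitude is $A(a)\triangleq\min_c\|x\|_{L^\infty}$. The worst-case PAPR of a placement, and its optimum, are
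$$\Pi(R)\triangleq\max_{a\in\mathcal Q^D}\frac{A(a)^2}{\|a\|_2^2},\qquad \Pi^*(N,m)\triangleq\min_{|R|=m}\Pi(R). \tag{2}$$
Parseval's identity and the Cauchy–Schwarz inequality give $1\le\Pi(R)\le n$.

**Remark 1 (Normalization).** As in [4], the peak is compared with the *data* power. Thus, (2) cannot be lowered by wasting power on the reserved tones. An upper bound on (2) also bounds the ratio of peak power to total power.

### B. Dual Characterization

Let $\mathcal B\subset\mathbb C^N$ be the convex hull of the vectors $(\omega e_k(t))_{k\in[N]}$ with $|\omega|=1$ and $t\in[0,1]$. Let $\mathcal U$ consist of the $16N$ such vectors with $\omega^4=1$ and $4Nt\in[4N]$. Define
$$\mathcal B_R\triangleq\{b\in\mathcal B: b_R=0\}.$$
Note that $\|b\|_\infty\le1$ on $\mathcal B$. The first part of the next lemma is a form of the duality in [3], [4].

**Lemma 1.** For every $a\in\mathbb C^D$,
$$A(a)=\max_{b\in\mathcal B_R}\operatorname{Re}\sum_{k\in D}a_kb_k. \tag{3}$$
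Moreover, $\|\sum_{k\in[N]}b_ke_k\|_{L^1}\le1$ implies $b\in\mathcal B$, and $\mathcal B\subset3\operatorname{conv}\mathcal U$.

*Proof:* Identify $x=\sum_{k\in[N]}x_ke_k$ with its coefficient vector. Since $\|x\|_{L^\infty}=\max_{b\in\mathcal B}\operatorname{Re}\sum x_kb_k$, the compact convex set $\mathcal B$ is the dual unit ball. Then (3) is the Hahn–Banach formula for the distance to a subspace. The second claim follows from $\sum x_kb_k=\int_0^1 x(t)f(-t)\,dt$, where $f=\sum b_ke_k$.

By Bernstein's inequality, $e^{-\pi i(N-1)t}x(t)$ has Lipschitz constant at most $\pi N\|x\|_{L^\infty}$. Every $t$ is within $1/(8N)$ of a grid point, modulo one. Hence
$$\max_{u\in\mathcal U}\operatorname{Re}\sum_kx_ku_k\ge\frac{1-\pi/8}{\sqrt2}\|x\|_{L^\infty}\ge\frac13\|x\|_{L^\infty}.$$
This comparison of support functions proves the inclusion. ∎

## III. Achievability Analysis

By (3), all bounded data vectors can be compensated if every $b\in\mathcal B_R$ has a small $\ell^1$ norm. We obtain this by bounding each ordered entry of $b$.

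**Proposition 1.** Suppose $R$ is a uniformly random $m$-subset of $[N]$. With probability at least $1-1/(2000N)$, all $b\in\mathcal B_R$ and all $1\le s\le N$ satisfy
$$b_s^*\le C_1\sqrt{\frac{\zeta}{\eta s}}\,\ln\frac{eN}{s},\qquad C_1=420. \tag{4}$$

*Proof:* Fix $s$ and set
$$\ell=\ln\frac{eN}{s},\qquad y=\frac{\eta s}{120\zeta\ell},\qquad M=\lfloor y\rfloor .$$
If $M=0$, the right-hand side of (4) exceeds one and there is nothing to prove. Let $M\ge1$. Since $\ell+\zeta-1\le\zeta\ell$ and $\ln(\zeta\ell)\le\zeta\ell-1$,
$$\ln\frac{17eN}{y}=\ln2040+\ell+\zeta-1+\ln(\zeta\ell)\le10\zeta\ell .$$
The function $z\ln(17eN/z)$ increases on $(0,17N]$, so
$$17eN\le(17eN/M)^M\le e^{\eta s/12}. \tag{5}$$

Let $\mathcal V_M$ be the set of averages of $M$ elements of $\mathcal U$, with repetitions allowed. By Lemma 2 in Appendix A and (5), $|\mathcal V_M|\le e^{\eta s/12}$. Define
$$\delta=2\sqrt{\frac{\ln(128N/s)}{M}},\qquad S(v)=\{k:|v_k|\ge\delta\}.$$
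If $|S(v)|\ge7s/8$, the Chernoff bound for sampling without replacement [15] gives
$$\Pr\{|S(v)\cap R|\le\eta s/8\}\le\exp\Big(-\frac12\cdot\frac{36}{49}\cdot\frac{7\eta s}{8}\Big)\le e^{-\eta s/4}.$$
Therefore, except with probability $e^{-\eta s/6}\le(17eN)^{-2}$,
$$v\in\mathcal V_M,\quad |S(v)|\ge7s/8\quad\Longrightarrow\quad|S(v)\cap R|>\eta s/8. \tag{6}$$
Summing over $s$ gives the stated failure probability.

Now fix an $R$ that satisfies (6), and suppose that some $b\in\mathcal B_R$ has $|b_k|\ge6\delta$ on a set $T$ of $s$ tones. Draw $v\in\mathcal V_M$ as in Lemma 2, and call $k$ inaccurate if $|v_k-b_k/3|\ge\delta$. Each tone is inaccurate with probability at most $s/(32N)$. The expected numbers of inaccurate tones in $T$ and $R$ are thus at most $s/32$ and $\eta s/32$. By Markov's inequality, some $v$ has at most $s/8$ inaccurate tones in $T$ and at most $\eta s/8$ in $R$.

The accurate tones of $T$ belong to $S(v)$, while those of $R$ do not. This contradicts (6), so $b_s^*<6\delta$. Finally, $\ln(128N/s)\le5\ell$ and $M\ge y/2$ yield (4). ∎

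**Theorem 1.** Suppose $R$ is a uniformly random $m$-subset of $[N]$. With probability at least $1-1/(2000N)$,
$$A(a)\le6C_1\sqrt{N\zeta/\eta}\;\|a\|_\infty\quad\text{for all }a\in\mathbb C^D. \tag{7}$$
On this event, if $m\le N/2$, then
$$\Pi(R)\le72C_1^2\kappa^2\,\frac Nm\ln\frac{eN}m .$$

*Proof:* We have
$$\sum_{s=1}^Ns^{-1/2}\ln\frac{eN}s\le\sqrt N\int_0^1z^{-1/2}\ln\frac ez\,dz=6\sqrt N .$$
Summing (4) therefore gives $\|b\|_1\le6C_1\sqrt{N\zeta/\eta}$ on $\mathcal B_R$, and (7) follows from (3). The PAPR bound follows from (1) and $n\ge N/2$. ∎

**Remark 2 (Finite-Energy Data).** Theorem 1 is consistent with [3], [4]. Their criterion needs a bound on $\|b\|_2$ instead of $\|b\|_1$. The profile $z^{-1/2}\ln(e/z)$ is integrable at zero, but its square is not.

## IV. Converse Analysis

One might hope to remove the factor $\ln(eN/m)$ by an algebraic placement, such as a difference set. The next theorem excludes this.

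**Theorem 2.** There is an absolute constant $c_0>0$ such that every $R\subset[N]$ of size $1\le m\le N-1$ satisfies
$$\Pi(R)\ge c_0\min\Big\{N,\ \frac Nm\ln\frac{eN}m\Big\}.$$
The bound holds already for data in $\{\pm q\}^D$.

*Proof:* See Appendix B. ∎

The reason is a mismatch in entropy. There are about $s\ln(N/s)$ nats of freedom in the positions of $s$ peaks, and a good reserved set must tell such patterns apart using only $m$ complex coordinates. Together, the two theorems determine the optimal tradeoff.

**Corollary 1.** There are absolute constants $c_0,C_0>0$ such that, for all $1\le m\le N-1$,
$$c_0\le\frac{\Pi^*(N,m)}{\min\{N,\ (N/m)\ln(eN/m)\}}\le C_0\kappa^2. \tag{8}$$

*Proof:* The lower bound is Theorem 2. For $m\le N/2$, the upper bound follows from Theorem 1 and $\Pi(R)\le N$. For $m>N/2$, apply Theorem 1 to the sub-band $[2n]$ with $n$ reserved tones, and leave all other tones silent. This gives $\Pi^*(N,m)=O(\kappa^2)$, while the denominator in (8) is at least one. ∎

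## V. Fundamental Limits: Asymptotic Efficiency Analysis

Corollary 1 shows that the PAPR stops improving in order once half of the tones are reserved. We now find its exact limit.

**Theorem 3.** For every $\epsilon>0$ there is a $\rho=\rho(\epsilon,\mathcal Q)>0$ with the following properties.

1. Every placement with $n\ge1/\rho$ data tones has $\Pi(R)\ge4/\pi-\epsilon$, regardless of $N$.
2. If $1/\rho\le n\le\rho N$, then $\Pi^*(N,N-n)\le4/\pi+\epsilon$.

In particular, $\Pi^*(N,N-n)\to4/\pi$ when $n\to\infty$ and $n/N\to0$.

*Proof:* See Appendix B. ∎

The floor $4/\pi=\gamma^{-2}$ is the familiar loss in useful power when a complex Gaussian signal is hard limited. For random data, it is suggested by the central limit theorem. Theorem 3 shows that one fixed placement attains it for all data, including vectors whose uncompensated PAPR equals $n$. The floor does not depend on the constellation.

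To express the results in terms of spectral efficiency, let $n_\Gamma(N)$ be the largest $n$ for which $\Pi^*(N,N-n)\le\Gamma$, where $\Gamma\ge1$ is the PAPR target.

**Corollary 2.** If $\Gamma<4/\pi$, then $n_\Gamma(N)$ is bounded in $N$. If $\Gamma>4/\pi$, then $\liminf_Nn_\Gamma(N)/N>0$. Moreover, there are $c',C'>0$, depending only on $\mathcal Q$, such that
$$c'\,\frac{\ln\Gamma}{\Gamma}\le1-\frac{n_\Gamma(N)}N\le C'\,\frac{\ln\Gamma}{\Gamma} \tag{9}$$
for all sufficiently large $\Gamma$ and all $N\ge N_0(\Gamma)$.

*Proof:* The first two claims follow from Theorem 3. For $N>\Gamma/c_0$, (8) shows that $\eta^{-1}\ln(e/\eta)\le\Gamma/c_0$ is necessary and that $\eta^{-1}\ln(e/\eta)\le\Gamma/(C_0\kappa^2)$ is sufficient. Solving for $\eta$ gives (9). ∎

### A. Design Guidelines for Tone Reservation

The guarantees above use an irregular placement and a nonlinear compensation rule. The following elementary observations show that both features are needed.

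**Proposition 2.** If $D$ contains an arithmetic progression of length $p$, then $\Pi(R)\ge p^2/(4n)$. For any placement, a compensation vector $c$ that depends linearly on $a$ has worst-case PAPR at least $n/4$.

*Proof:* The Fejér kernel $F_h=\sum_{|k|<h}(1-|k|/h)e_k$ has unit $L^1$ norm, and its coefficients sum to $h$. Take $h=\lceil p/2\rceil$. For suitable $k_0$ and $d$, the polynomial $e_{k_0}(t)F_h(dt)$ has its spectrum in the progression. By Lemma 1, the constant data vector $a_k=q$ has $A(a)\ge|q|p/2$.

With linear compensation, $x=\sum_{k\in D}a_k\psi_k$, where the $k$th Fourier coefficient of $\psi_k$ is one. Thus $\|\psi_k\|_{L^1}\ge1$, and $\sum_k|\psi_k(t)|\ge n$ for some $t$. Matching the signs of $a_k=\pm q$ to either the real or the imaginary parts of $\psi_k(t)$ gives $|x(t)|\ge|q|n/2$. ∎

At a fixed efficiency, a contiguous block or an equispaced comb of reserved tones therefore has a worst-case PAPR that is linear in $N$. The nonlinear rule, on the other hand, is tractable. By the proof of Lemma 1, a linear program with $16N$ constraints finds a vector $c$ whose peak amplitude is at most $3A(a)$. Finer grids in $t$ and $\omega$ bring this factor arbitrarily close to one.

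## VI. Conclusions

We have determined the worst-case PAPR of tone reservation with finite constellations, up to constant factors, for every number of reserved tones. In contrast to the case of arbitrary finite-energy data, a fixed peak constraint is compatible with a spectral efficiency close to one. A large target $\Gamma$ costs a fraction of order $(\ln\Gamma)/\Gamma$ of the tones, and the threshold for a positive efficiency is exactly $4/\pi$.

The constants in (8) have not been optimized and are too conservative for numerical system design. The exact leading constant at high efficiency, and a deterministic construction of optimal placements, are not settled here.

## Appendix A: Useful Lemmas

The first lemma is Maurey's empirical method; see [16]. It was applied to subsampled Fourier matrices in [17], and level by level in [18].

**Lemma 2.** Let $1\le M\le N$. Then $|\mathcal V_M|\le(17eN/M)^M$. For each $b\in\mathcal B$ there is a random $v\in\mathcal V_M$ such that, for all $k$ and all $\delta>0$,
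$$\mathbb E\{|v_k-b_k/3|\}\le M^{-1/2},\qquad\Pr\{|v_k-b_k/3|\ge\delta\}\le4e^{-M\delta^2/4}.$$

*Proof:* There are at most $\binom{16N+M}{M}\le(17eN/M)^M$ multisets of size $M$ in $\mathcal U$. By Lemma 1, $b/3$ is the mean of a distribution on $\mathcal U$. Let $v$ be the average of $M$ independent samples from it. The first estimate is a variance bound. The second is Hoeffding's inequality [15], applied to the real and imaginary parts. ∎

The next lemma is the main tool for both Theorems 2 and 3. Its proof follows Lindeberg's replacement method [19], with a rule that discards the tones that correlate with the current partial sum. This makes the failure probability small enough for a union bound over exponentially many cases.

Let $u_1,\dots,u_H$ be orthonormal functions of modulus one on a probability space, and assume that
$$\sum_{\lambda=1}^H\Big|\int hu_\lambda^2\Big|^2\le2\int|h|^2\quad\text{for all }h\in L^2. \tag{10}$$
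Condition (10) holds for any set of distinct tones on $[0,1]$. It also holds for the characters of $\mathbb Z_N$, since each character is the square of at most two characters.

**Lemma 3.** For every $\epsilon\in(0,1)$ and $K\ge1$ there is a $\beta=\beta(\epsilon,K)\in(0,1/2]$ with the following property. Let $1/\beta\le s\le\beta H$. Fix $f_0\in L^1$ and $b\in\mathbb C^s$ with $\|b\|_2=1$ and $\|b\|_\infty\le K/\sqrt s$. If $\lambda_1,\dots,\lambda_s$ are drawn uniformly without replacement from $\{1,\dots,H\}$, then
$$\Pr\Big\{\Big\|f_0+\sum_{j=1}^sb_ju_{\lambda_j}\Big\|_{L^1}\le\gamma-\epsilon\Big\}\le\Big(\frac sH\Big)^{\beta s}. \tag{11}$$

*Proof:* Let $\phi_v(z)=\mathbb E\{|z+\sqrt vG|\}$. This function of $z\in\mathbb C$ is convex and even, so
$$\gamma\sqrt v\le\phi_v(z)\le|z|+\sqrt v. \tag{12}$$
It solves the heat equation $\partial_v\phi_v=\partial\bar\partial\phi_v$, where $\partial$ and $\bar\partial$ are the Wirtinger derivatives. Put $\sigma=\epsilon/4$. Since $\phi_v$ is a Gaussian smoothing of a 1-Lipschitz function, its spatial derivatives of orders one to four are bounded in terms of $\epsilon$ whenever $v\ge\sigma^2$.

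Let $v_j=\sigma^2+\sum_{l>j}|b_l|^2$. We expand $\phi_{v_j}(z+w)$ to second order in $w$, and $\phi_{v_{j-1}}(z)$ to first order in $v_{j-1}-v_j=|b_j|^2$. When $|w|=|b_j|$, the two terms that contain $\partial\bar\partial\phi_{v_j}$ cancel. Thus, for some $B=B(\epsilon)\ge1$,
$$\phi_{v_j}(z+w)\ge\phi_{v_{j-1}}(z)+\operatorname{Re}\big(2w\,\partial\phi_{v_j}(z)+w^2\partial^2\phi_{v_j}(z)\big)-B|b_j|^3, \tag{13}$$
$$\phi_{v_j}(z)\ge\phi_{v_{j-1}}(z)-B|b_j|^2. \tag{14}$$
We take $B$ large enough that also $|2\partial\phi_{v_j}|\le B$ and $|\partial^2\phi_{v_j}|\le B$.

Put $\tau=\epsilon/8$ and $g_0=f_0$. Given $g_{j-1}$, call an index $\lambda$ *exceptional* at step $j$ if
$$\Big|\int2\partial\phi_{v_j}(g_{j-1})\,u_\lambda\Big|>\frac{\tau}{\sqrt s}\qquad\text{or}\qquad\Big|\int\partial^2\phi_{v_j}(g_{j-1})\,u_\lambda^2\Big|>\tau .$$
If $\lambda_j$ is exceptional, discard it and set $g_j=g_{j-1}$. Otherwise, set $g_j=g_{j-1}+b_ju_{\lambda_j}$.

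By Bessel's inequality and (10), at most $3B^2s/\tau^2$ indices are exceptional at each step. At least $H/2$ indices remain to be drawn. Given the past, a step is therefore discarded with probability at most $p=6B^2s/(\tau^2H)$.

Choose $\delta\in(0,1)$ with $BK^2\delta+K\sqrt\delta\le\epsilon/4$. If $\beta\le\delta/2$ is small enough, then $p\le1$, and the probability of at least $\delta s$ discarded steps is at most
$$2^sp^{\delta s}\le(s/H)^{\delta s/2}\le(s/H)^{\beta s}.$$

Suppose that fewer than $\delta s$ steps are discarded. Integrate (13) at the retained steps and (14) at the discarded ones, and sum over $j$. Using $\|b\|_1\le\sqrt s$, $v_0\ge1$, and (12), we obtain
$$\|g_s\|_{L^1}+\sigma\ge\int\phi_{v_s}(g_s)\ge\gamma-2\tau-\frac{BK}{\sqrt s}-BK^2\delta .$$
The discarded terms are orthogonal, so their sum has $L^1$ norm at most $K\sqrt\delta$. Reduce $\beta$ so that $BK\sqrt\beta<\epsilon/4$. The norm in (11) then exceeds $\gamma-\epsilon$. ∎

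The last lemma makes this estimate uniform over the coefficients.

**Lemma 4.** Fix $\epsilon\in(0,1/3]$ and $K\ge1$. Let $P$ be a sufficiently large integer, let $\xi=(\ln P)^{-7}$, and let $n\ge n_0(\epsilon,K,P)$. With probability at least $0.9$, a uniformly random $n$-subset $D$ of $[Pn]$ has the following property. For all $J\subset I\subset D$ with $|I|\ge\xi n$, and all $b\in\mathbb C^I$,
$$\|b_J\|_\infty\le\frac{K\|b_J\|_2}{\sqrt{|I|}}\quad\Longrightarrow\quad\Big\|\sum_{k\in I}b_ke_k\Big\|_{L^1}\ge(\gamma-\epsilon)\|b_J\|_2. \tag{15}$$

*Proof:* Draw the tones $\lambda_1,\dots,\lambda_n$ without replacement, and regard $I$ and $J$ as sets of labels. For $|I|=r\ge\xi n$, there are at most $2^r\binom nr\le(2e/\xi)^r$ pairs $(I,J)$. Fix one pair and condition on the tones with labels in $I\setminus J$. We may normalize $\|b_J\|_2=1$, and the premise of (15) then forces $|J|\ge r/K^2$.

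Write the polynomial in (15) as $f_0+f_J$, where $f_0$ collects the conditioned tones. If (15) fails, then $\|f_0\|_{L^1}\le2$. Take an $\epsilon/3$-net in $L^1$ of this ball, within the span of the conditioned tones. Take also an $\epsilon/3$-net in $\ell^2$ of the admissible vectors $b_J$, consisting of admissible vectors. By the volume bound, there are at most $(13/\epsilon)^{2r}$ pairs of net points.

A failure of (15) yields a pair of net points whose polynomial has $L^1$ norm at most $\gamma-\epsilon/3$. We apply Lemma 3, with $\beta=\beta(\epsilon/3,K)$, to the at least $Pn/2$ tones that remain after conditioning. Its hypotheses hold when $2/P\le\beta$ and $\xi n/K^2\ge1/\beta$. Each pair of net points then fails with probability at most $(2/P)^{\beta r/K^2}$. The total failure probability is at most
$$\sum_{r\ge1}\Big[2e(\ln P)^7(13/\epsilon)^2(2/P)^{\beta/K^2}\Big]^r,$$
which is below $0.1$ for large $P$. ∎

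## Appendix B: Proof of Theorems

### Proof of Theorem 2

Since $\Pi(R)\ge1$, it suffices to treat $\eta\le\eta_0$ for a small absolute constant $\eta_0$. Define
$$\|b\|_{\rm av}=\|b\|_1/N,\qquad w=\max_{b\in\mathcal B_R}\|b\|_{\rm av}.$$
After multiplying a maximizer by $i$ if necessary, we have $\sum_k|\operatorname{Re}b_k|\ge Nw/2$. Choose $a_k=\pm q$ according to the sign of $\operatorname{Re}b_k$. Since $A(a)=|q|A(a/q)$, (3) gives
$$\Pi(R)\ge Nw^2/4. \tag{16}$$
We bound $w$ from below by a covering argument, as is customary for Gelfand widths [14], [20].

*Covering $\mathcal B$.* Let $0<\theta<1$ and $1\le M\le N$. The projection of $\mathcal B$ onto the coordinates in $R$ is the unit ball of a norm on $\mathbb C^m$. In that norm, it has a $\theta$-net with at most $(3/\theta)^{2m}$ points. Lift each net point to some $b^{(l)}\in\mathcal B$.

For any $b\in\mathcal B$, there are then an index $l$ and a vector $y\in\mathcal B$ such that $b-b^{(l)}-\theta y$ vanishes on $R$. This vector belongs to $3\mathcal B_R$. By Lemma 2, some $v\in\mathcal V_M$ satisfies $\|y-3v\|_{\rm av}\le3/\sqrt M$. Hence $\mathcal B$ is covered, in the norm $\|\cdot\|_{\rm av}$, by at most
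$$(3/\theta)^{2m}(17eN/M)^M\quad\text{balls of radius}\quad3w+3\theta/\sqrt M. \tag{17}$$

*Probability of one ball.* Let $\beta=\beta(1/3,1)$, and let $s$ be an integer with
$$8/\beta\le s\le\beta N/200. \tag{18}$$
Draw $\lambda_1,\dots,\lambda_s$ from $[N]$ without replacement and put
$$b_k=\frac1s\sum_{j=1}^se^{2\pi ik\lambda_j/N}.$$
This random vector lies in $\mathcal B$. Apply Lemma 3 on $\mathbb Z_N$, with $f_0$ equal to $-\sqrt s$ times the center of a ball. Since $\gamma-1/3>1/2$, any fixed ball of radius $1/(2\sqrt s)$ contains $b$ with probability at most $(s/N)^{\beta s}$.

*Comparison.* Take $M=\lceil\beta s/8\rceil\le\beta s/4$ and $\theta=\sqrt\beta/40$. Then $3\theta/\sqrt M\le1/(4\sqrt s)$, and (18) gives
$$(17eN/M)^M\le\Big(\frac{68eN}{\beta s}\Big)^{\beta s/4}\le(N/s)^{\beta s/2}.$$
If $w\le1/(12\sqrt s)$, the balls in (17) have radius at most $1/(2\sqrt s)$. Their probabilities sum to at least one, so $(3/\theta)^{2m}(s/N)^{\beta s/2}\ge1$. Equivalently,
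$$s\ln(N/s)\le C_2m,\qquad C_2\triangleq(4/\beta)\ln(3/\theta). \tag{19}$$

Now choose $s=\max\{\lceil8/\beta\rceil,\lceil2C_2m/\zeta\rceil\}$. If $\eta_0$ is small enough, then (18) holds, because $m\le\eta_0N$ and $N\ge1/\eta_0$. Since $z\ln(N/z)$ increases for $z\le N/e$, we also have
$$s\ln\frac Ns\ge\frac{2C_2m}{\zeta}\ln\frac{\zeta}{2C_2\eta}>C_2m$$
for small $\eta_0$. This violates (19), and hence $w>1/(12\sqrt s)$. Since $s=O(\max\{1,m/\zeta\})$, the theorem follows from (16). ∎

### Proof of Theorem 3

*Part 1.* By scaling, it suffices to consider $a\in\{\pm1\}^D$. Let $f_a=\sum_{k\in D}a_ke_k$. Every compensated signal satisfies $\int x\overline{f_a}=n$, so
$$A(a)\ge n/\|f_a\|_{L^1}. \tag{20}$$

Choose the signs independently and uniformly. By Parseval's identity and Chebyshev's inequality, $|n^{-1}\sum_{k\in D}e_k(2t)|\le n^{-1/4}$ outside a set of $t$ of measure at most $n^{-1/2}$. Outside that set, the real covariance matrix of $f_a(t)/\sqrt n$ is within $O(n^{-1/4})$ of that of $G$, and all summands have modulus $n^{-1/2}$.

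The Lindeberg central limit theorem then gives convergence in law to $G$ along any sequence of such pairs $(D,t)$ with $n\to\infty$. The second moment equals one, so $\mathbb E\{|f_a(t)|\}/\sqrt n\to\gamma$, uniformly over these pairs. For the remaining $t$, this ratio is at most one. Consequently, some $a$ has $\|f_a\|_{L^1}\le(\gamma+o(1))\sqrt n$. By (20), $\Pi(R)\ge4/\pi-o(1)$, uniformly in $D$ and $N$.

*Part 2.* Fix $\alpha\in(0,1/3]$ and set
$$W=108^3,\qquad\delta=(\alpha/18)^3,\qquad K=\max\{3\sqrt W,\ 6\delta^{-2/3}\}.$$
Take $P$ large, then $n$ large, and let $H=Pn$. There is an $n$-subset $D\subset[H]$ that satisfies both Lemma 4, with parameters $(\alpha,K)$, and Proposition 1, with reserved set $[H]\setminus D$. Consider any
$$f=\sum_{k\in D}b_ke_k\quad\text{with}\quad\|f\|_{L^1}\le1 .$$
The reserved fraction of $[H]$ is at least $1/2$, so Lemma 1 and (4) give
$$b_j^*\le2C_1j^{-1/2}\ln(eH/j). \tag{21}$$

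*Step 1: A tail bound that is independent of $P$.* We claim that
$$b_j^*\le6n^{1/6}j^{-2/3},\qquad1\le j\le n. \tag{22}$$
Let $s$ maximize $j^{2/3}b_j^*$, and let $Z$ be the maximum.

Suppose first that $s<\xi n$. For large $P$, the function $z^{1/6}\ln(eH/z)$ increases on $(0,\xi n]$. By (21),
$$Z\le2C_1n^{1/6}\xi^{1/6}\ln(eP/\xi)\le n^{1/6}$$
for large $P$, since $\xi^{1/6}=(\ln P)^{-7/6}$.

Suppose next that $s\ge\xi n$. Let $I$ contain the $\min\{n,Ws\}$ largest entries of $b$, and let $J$ contain those with ranks in $(s/2,s]$. By the choice of $s$, we have $b_s^*\le|b_k|\le2b_s^*$ on $J$. Thus $\|b_J\|_2\ge b_s^*\sqrt{s/2}$, and the premise of (15) holds because $K\ge3\sqrt W$. As $\gamma-\alpha>1/2$,
$$\Big\|\sum_{k\in I}b_ke_k\Big\|_{L^1}\ge\tfrac13b_s^*\sqrt s .$$
The entries outside $I$ have energy at most
$$\sum_{j>Ws}Z^2j^{-4/3}\le3W^{-1/3}s(b_s^*)^2=\tfrac1{36}s(b_s^*)^2 .$$
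The triangle inequality now gives $1\ge\|f\|_{L^1}\ge\frac16b_s^*\sqrt s$. Hence $Z\le6s^{1/6}\le6n^{1/6}$, which proves (22).

*Step 2: The sharp constant.* Now let $J$ contain the entries with ranks above $\delta n$. By (22),
$$\|b_{D\setminus J}\|_1\le18\delta^{1/3}\sqrt n=\alpha\sqrt n,\qquad\|b_J\|_\infty\le K/\sqrt n .$$
If $\|b_J\|_2\ge1$, then (15) with $I=D$ gives $\|b_J\|_2\le1/(\gamma-\alpha)$. Otherwise, the same bound is trivial. By homogeneity, all $a,b\in\mathbb C^D$ therefore satisfy
$$\Big|\sum_{k\in D}a_kb_k\Big|\le\Big(\frac{\|a\|_2}{\gamma-\alpha}+\alpha\sqrt n\,\|a\|_\infty\Big)\Big\|\sum_{k\in D}b_ke_k\Big\|_{L^1}. \tag{23}$$
This inequality is unchanged when $D$ is translated.

*Step 3: Placement within the band.* Let $h=\lfloor N/2\rfloor$ and assume $H\le\alpha h$. Use $D+h\subset[N]$ as the data set and reserve all other tones. For $b\in\mathcal B_R$, define
$$f=\sum_{k\in[N]}w_kb_ke_k,\qquad w_k=1-|k-h|/h .$$
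If $b$ is one of the vectors that generate $\mathcal B$, this formula gives a function whose modulus is a translate of the Fejér kernel $F_h$. By convexity, $\|f\|_{L^1}\le1$ for every $b\in\mathcal B$.

For $b\in\mathcal B_R$, the spectrum of $f$ lies in $D+h$, where $w_k\ge1-\alpha$. Apply (23) to the vectors $(a_k/w_k)$ and $(w_kb_k)$. By (1) and (3), every data vector satisfies
$$A(a)\le\frac1{1-\alpha}\Big(\frac1{\gamma-\alpha}+\alpha\kappa\Big)\|a\|_2 .$$
The square of this factor tends to $4/\pi$ as $\alpha\to0$. Choose $\alpha$ so that it is at most $4/\pi+\epsilon$. The requirements that $n$ be large and that $Pn\le\alpha\lfloor N/2\rfloor$ both hold when $1/\rho\le n\le\rho N$ and $\rho$ is small enough. ∎
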